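# A Baire category proof of Elliott's theorem on classification functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott showed that, in a category with inner automorphisms and suitable complete metrics on its sets of morphisms, the quotient by approximate inner equivalence is a category whose isomorphisms lift. A short proof is given here, with no intertwining and no summation of errors. It needs only separate continuity of composition, and it shows that among all the lifts of an isomorphism the invertible ones form a dense $G_\delta$.

**1.** This note gives a short proof of the main theorem of Elliott's paper [5].

That theorem (Theorem 3 of [5]) has two parts. The first says that a certain quotient of a category is again a category. The second, which holds the difficulty, says that every isomorphism in the quotient comes from an isomorphism. They are Theorems 1 and 3 below, numbered by section. The only result assumed is Baire's theorem, that a countable intersection of dense open subsets of a complete metric space is dense.

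Let $\mathcal C$ be a category. We write $gf$ for "first $f$, then $g$" (the reverse of the order used in the proof in [5]). Suppose that each object $a$ comes with a subgroup $\operatorname{Inn}(a)$ of its automorphism group, and each set $\operatorname{Hom}(a,b)$ with a complete metric $d$, such that the following conditions hold.

(A) For $f\colon a\to b$ and $u\in\operatorname{Inn}(a)$ there is $v\in\operatorname{Inn}(b)$ with $fu=vf$.

(B) Composition is continuous in each variable.

(C) For $p,q\colon a\to b$ and $v\in\operatorname{Inn}(b)$, one has $d(vp,vq)=d(p,q)$.

These are Elliott's hypotheses, except that he asks for joint continuity in (B). By (A), the morphisms differing from $f\colon a\to b$ by inner automorphisms, on either side, form the orbit $\operatorname{Inn}(b)f$. Call its closure
$$[f]=\overline{\operatorname{Inn}(b)f}$$
the *class* of $f$. As in [5], the product of two classes is defined to be the closure of the set of composites of their members.

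**Theorem.** *The classes partition each set $\operatorname{Hom}(a,b)$, and the product of $[g]$ and $[f]$ is $[gf]$. Hence the objects of $\mathcal C$, with the classes as morphisms, form a category $\overline{\mathcal C^{\mathrm{out}}}$, and $f\mapsto[f]$ is a functor.*

*Proof.* By (C), the classes are the orbit closures of a group of isometries. Each is closed and invariant, so $x\in[f]$ implies $[x]\subseteq[f]$. The relation $x\in[f]$ is symmetric, since $d(x,vf)=d(v^{-1}x,f)$. Thus $x\in[f]$ if and only if $[x]=[f]$.

Let $f\colon a\to b$ and $g\colon b\to c$. By (A), the composites $(wg)(vf)$, with $w\in\operatorname{Inn}(c)$ and $v\in\operatorname{Inn}(b)$, make up exactly the orbit $\operatorname{Inn}(c)gf$. Passing to limits in one factor and then in the other, we see that every composite of a member of $[g]$ with a member of $[f]$ lies in $[gf]$. These composites include the orbit, so their closure is $[gf]$. The associative and identity laws are now inherited from $\mathcal C$. ∎

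**2.** An invertible class need not consist of isomorphisms. Consider countable groups, with the usual inner automorphisms. Enumerate each group $G$ as $g_1,g_2,\dots$, and for homomorphisms $\varphi,\psi\colon G\to H$ let $d(\varphi,\psi)$ be the sum of $2^{-n}$ over those $n$ with $\varphi(g_n)\neq\psi(g_n)$. This metric is complete, and (A), (B), and (C) hold.

Let $G$ be the group of finitely supported permutations of $\{1,2,\dots\}$, and let $s$ be the endomorphism taking each transposition $(i\ \ j)$ to $(i+1\ \ j+1)$. On the permutations of $\{1,\dots,n\}$ it agrees with conjugation by the cycle $(1\ 2\ \cdots\ n+1)$, so $[s]=[1_G]$. But $s$ is not surjective, because everything in its image fixes $1$.

A lift must therefore be selected. The point of what follows is that a generic one will do.

**3.** Elliott selects the lift by an approximate intertwining, in which representatives of a class and of its inverse are corrected alternately until both sequences converge. This method goes back to [1] for exact intertwinings and to [4] for approximate ones. The standard account for C\*-algebras is Section 2.3 of [8], and versions for actions of groups and of tensor categories are in [10] and [7]. Every proof of Elliott's theorem that I know is of this kind.

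Finding an isomorphism by Baire's theorem is also an established idea. It appears in Edwards's proof of the Bing shrinking criterion [3], which takes place in the closure of an orbit, and in the Burton–Rothstein approach to Ornstein's isomorphism theorem (see [2]). Closest to the present note is its recent use by Shlyakhtenko [9] to obtain surjective embeddings of operator algebras (see Proposition 1.2 there and the discussion before it, where the argument is credited to earlier work). That criterion is a form of the one-sided intertwining argument; compare Proposition 2.3.5 of [8] and Remark 4.4 of [6].

Those arguments concern maps between spaces or algebras, and test injectivity or surjectivity on their elements. In an abstract category there are no elements to test. What is added here is a substitute, approximate right invertibility, together with direct proofs that it is generic and that it implies invertibility.

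**Theorem.** *Let $f\colon a\to b$ be such that $[f]$ is invertible in $\overline{\mathcal C^{\mathrm{out}}}$. Then $[f]$ contains an isomorphism of $\mathcal C$; indeed, the isomorphisms form a dense $G_\delta$ subset of $[f]$.*

*In particular, $\mathcal C\to\overline{\mathcal C^{\mathrm{out}}}$ is a strong classification functor in the sense of* [5]*: isomorphisms lift, and so objects isomorphic in the quotient are isomorphic in $\mathcal C$.*

*Proof.* Let $[g]$ be the inverse of $[f]$. By Theorem 1,
$$gx\in[1_a]=\overline{\operatorname{Inn}(a)}\qquad\text{for every }x\in[f].\tag{$*$}$$
Also $1_b\in[fg]$, so there are $f_k\in\operatorname{Inn}(b)f$ with $f_kg\to1_b$. For $n\ge1$, put
$$U_n=\{\,x\in[f]\ :\ d(xy,1_b)<1/n\ \text{ for some }y\colon b\to a\,\}.$$
By (B), this set is open in $[f]$. It contains every isomorphism in $[f]$.

*Each $U_n$ is dense in $[f]$.* Let $x\in[f]$, and let $k$ be so large that $d(f_kg,1_b)<1/n$. For every $u\in\operatorname{Inn}(a)$, the morphism $f_ku$ lies in $[f]$ by (A), and hence in $U_n$, because
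$$(f_ku)(u^{-1}g)=f_kg.$$
Letting $u$ tend to $gx$, as $(*)$ permits, gives $f_kgx\in\overline{U_n}$. Letting $k\to\infty$ gives $x\in\overline{U_n}$.

The space $[f]$ is non-empty and complete, so by Baire's theorem $\bigcap_nU_n$ is a dense $G_\delta$ in it, and in particular is non-empty.

*Each $x\in\bigcap_nU_n$ is an isomorphism.* Choose $y_n\colon b\to a$ with $xy_n\to1_b$. By $(*)$, the morphism $gx$ is a limit of inner automorphisms, so by (B) and (C) composition with $gx$ on the left preserves distances. Since $(gx)y_n\to g$, the sequence $(y_n)$ is Cauchy. Its limit $y$ satisfies $xy=1_b$. Finally,
$$d(yx,1_a)=d(gxyx,\,gx)=d(gx,gx)=0,$$
so $yx=1_a$. ∎

**4. Examples**

The theorem applies to the categories listed in Section 4 of [5]. Here is what it says in two of them.

**4.1. Countable groups.** Let $\varphi\colon G\to H$ and $\psi\colon H\to G$ be homomorphisms of countable groups. Suppose that each of $\psi\varphi$ and $\varphi\psi$ agrees, on any given finite set, with some inner automorphism. Consider the homomorphisms $G\to H$ that agree on each finite set with some conjugate of $\varphi$. In the metric of Section 2, a generic one is an isomorphism.

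**4.2. Separable C\*-algebras.** Take the inner automorphisms given by unitaries in the unitization. On the \*-homomorphisms from $A$ to $B$, use the metric $\sum_n2^{-n}\|\varphi(a_n)-\psi(a_n)\|$, where $(a_n)$ is dense in the unit ball of $A$. If $\varphi\colon A\to B$ and $\psi\colon B\to A$ have approximately inner composites in both orders, then a generic \*-homomorphism approximately unitarily equivalent to $\varphi$ is an isomorphism. By functoriality, its inverse is approximately unitarily equivalent to $\psi$. This contains the usual two-sided intertwining theorem (Corollary 2.3.4 of [8], with unitaries taken in the unitization).

**5. Comparison with the intertwining argument**

**5.1.** The proof in [5] must make a morphism and its prospective inverse converge together. It builds two interlocking sequences, and chooses and then revises a sequence of tolerances so as to secure four families of inequalities. Two of these involve a morphism that has yet to be corrected, so one must also check that the later correction does no harm. The errors are then summed.

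In the proof above, only the morphism is selected. The approximate inverse $y$ in the definition of $U_n$ is unconstrained, so it can absorb the factor $u^{-1}$ at no cost, and this is why density needs no estimate. Convergence of the approximate inverses comes afterwards and is automatic: any sequence $(y_n)$ with $xy_n\to1_b$ converges. The sequence $(f_k)$ is read off from the hypothesis at the outset and is never altered.

**5.2.** The only recursion left is the one in Baire's theorem, and it has nothing to do with composition or inner automorphisms. Given a non-empty open set $O$, one chooses closed balls $B_n\subseteq U_n\cap O$, of positive radius less than $1/n$, each in the interior of the one before. Their centres converge to a point of $O\cap\bigcap_nU_n$.

Like Elliott's theorem, the argument concerns a fixed pair of objects. It is not offered as a replacement for the approximate intertwining of two arbitrary inductive systems in [4].
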